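\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\begin{flushright}$\blacksquare$\end{flushright}}

\begin{document}
\title[Defeating the Dobrushin--Shlosman criterion]{Defeating the Dobrushin--Shlosman uniqueness criterion with domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a finite range interaction on $\Z^d$ and a finite set $V \subset \Z^d$, the Dobrushin--Shlosman condition $C_V$ asks that the total influence on $V$ of the spins outside $V$ be less than $|V|$. Any one of these conditions implies uniqueness of the Gibbs measure and exponential weak mixing, and for finite spin spaces in two dimensions, exponential weak mixing implies $C_V$ for large squares. We show that this converse is false in every dimension $d \geq 3$. The nearest neighbor XY ferromagnet in a weak field at low temperature is exponentially weak mixing, as are all of its small finite range perturbations, and yet it violates $C_V$ for every finite set $V$. We also give a four-state model with the same properties for which $C_V$ fails for every $V$ and every metric on the spin space. The conditions $C_V$ therefore do not exhaust the interior of the uniqueness region.
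\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

A basic task in the study of lattice spin systems is to decide whether an interaction has only one Gibbs measure. The best known tool is Dobrushin's criterion (\cite{D}), which gives uniqueness when the total influence of all other spins on a single spin is less than one. Dobrushin and Shlosman (\cite{DS1}) replaced the single spin by an arbitrary finite set $V \subset \Z^d$. Informally, let $k_x(V)$ be the largest average amount of change which must be made inside $V$ in response to a unit of change at the site $x \notin V$. (Precise definitions are in Section~\ref{defns}.) Their condition $C_V$ reads
\[
\sum_{x \notin V} k_x(V) < |V|.
\]
If it holds for even one $V$, then the Gibbs measure is unique and exponentially weak mixing. (\cite{DS1}; see also \cite{MO}.)

For a finite spin space, $C_V$ can be tested by a finite computation, and this has been done for hard squares and for various Ising models. (\cite{DKS}, \cite{RS}, \cite{FGPY}, \cite{DoS}) The same inequality underlies path coupling for block dynamics. (\cite{DSVW}, \cite{We}) Much of its appeal comes from the hope that, as $V$ varies, it will certify every interaction in the interior of the uniqueness region. One could not ask for more, since each $C_V$ defines an open set of interactions.

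In the plane, this hope is justified for all exponentially weak mixing interactions with finite spin space. Martinelli, Olivieri, and Schonmann proved that such interactions are strong mixing on squares. (\cite{MOS}; see also \cite{vdB}, \cite{O}.) For a square of side $n$, this gives $\sum_x k_x(V) = O(n \log^2 n)$, and so $C_V$ holds when $n$ is large. In higher dimensions, Shlosman's Czech models (\cite{Sh}) have one Gibbs measure on the lattice and several on a half-space, which shows that the stronger conditions of complete analyticity (\cite{DS2}) can fail in the uniqueness region. However, a phase transition along a flat boundary does not decide the matter for $C_V$. The set $V$ may be small, tilted, rough, or full of holes, and a single good choice is enough. We are not aware of any earlier proof or disproof of the converse for $d \geq 3$. Our main result is that it fails, and does so for one of the standard ferromagnets.

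We call an interaction \textbf{stably mixing} if it is exponentially weak mixing and remains so under all sufficiently small perturbations of any given finite range. In particular, such an interaction lies in the interior of the uniqueness region.

\begin{theorem}\label{mainresult}
For every $d \geq 3$ there is $h_0 > 0$ with the following property. If $0 < h \leq h_0$ and $\beta$ is sufficiently large, then the nearest neighbor XY ferromagnet on $\Z^d$ with field $h$ and inverse temperature $\beta$ is stably mixing, and for the usual metric on the circle, $C_V$ fails for every finite nonempty $V \subset \Z^d$.
\end{theorem}

Neither the continuous spin space nor the choice of metric is responsible for this. In Section~\ref{counterexample}, we give a stably mixing model with four spin values for which $\sum_x k_x(V)$ exceeds any prescribed multiple of $|V|$, for all $V$ and all metrics at once.

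The mechanism is simple. If every spin outside $V$ points against the field, then the spins deep inside $V$ are separated from the boundary by a domain wall. In crossing the wall, a spin may turn either clockwise or counterclockwise, and these choices form an Ising ferromagnet in zero field. (That a wall can carry such an order parameter is an old idea in physics; see \cite{LN}.) Since the wall has dimension at least two, this ferromagnet should be ordered, and then one boundary spin can tip a large part of the wall. Most of our work goes into proving a quantitative form of this statement with no assumption on $V$. The main tool is Lemma~\ref{wall}, an isoperimetric inequality for boundaries with holes in them.

\section{Definitions}
\label{defns}

Distances and diameters in $\Z^d$ are taken in the $\ell^\infty$ norm. We write $B_r(x)$ for the set of sites within distance $r$ of $x$, and $B_r$ for $B_r(0)$. Two sites are \textbf{$*$-adjacent} if they are at distance $1$, and are \textbf{nearest neighbors} if in addition they differ in only one coordinate. Unless we say otherwise, edges and components refer to the nearest neighbor graph. The \textbf{inner boundary} $I(W)$ of $W \subset \Z^d$ is the set of sites of $W$ which have a nearest neighbor outside $W$. We use $c$ and $C$ for positive constants which may change from line to line, and which never depend on $V$.

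Our spin space $\mathcal{S}$ will be either $\mathbb{R}/2\pi\Z$ or $\Z/4\Z$, with the uniform probability measure.

\begin{definition}
An \textbf{interaction of range $R$} is a translation invariant family $\Phi$ of continuous functions $\Phi_A : \mathcal{S}^A \rightarrow \mathbb{R}$, indexed by the finite sets $A \subset \Z^d$, with $\Phi_A = 0$ whenever $A$ has diameter greater than $R$. Its norm is $\sup_A \|\Phi_A\|_\infty$. For finite $V$ and a boundary condition $\xi \in \mathcal{S}^{V^c}$, $\gamma_V^\xi$ is the probability measure on $\mathcal{S}^V$ with density proportional to $\exp\big(-\sum_{A \cap V \neq \varnothing} \Phi_A\big)$, where the spins outside $V$ are given by $\xi$.
\end{definition}

\begin{definition}
$\Phi$ is \textbf{exponentially weak mixing} if there are $c, C > 0$ so that for all finite $\Delta \subseteq \Lambda$ and all $\xi, \xi'$, the marginals on $\Delta$ of $\gamma_\Lambda^\xi$ and $\gamma_\Lambda^{\xi'}$ have total variation distance at most $C \sum_{y \in \Delta} e^{-c \, \mathrm{dist}(y,\Lambda^c)}$. It is \textbf{stably mixing} if for every $r$ there is $\epsilon > 0$ so that $\Phi + \Psi$ is exponentially weak mixing whenever $\Psi$ has range $r$ and norm at most $\epsilon$.
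\end{definition}

Exponential weak mixing implies that there is only one Gibbs measure.

\begin{definition}
Fix a metric $\rho$ on $\mathcal{S}$. The \textbf{Kantorovich distance} between two probability measures on $\mathcal{S}^V$ is the infimum of $\E \sum_{y \in V} \rho(\sigma_y,\sigma'_y)$ over their couplings. For $x \notin V$, the \textbf{influence} $k_x(V)$ is the least $k$ such that $\gamma_V^\xi$ and $\gamma_V^{\xi'}$ have Kantorovich distance at most $k \rho(\xi_x,\xi'_x)$ whenever $\xi$ and $\xi'$ agree off $x$. We put $k(V) = \sum_{x \notin V} k_x(V)$, and say that \textbf{$C_V$ holds} if $k(V) < |V|$.
\end{definition}

All of our lower bounds come from one observation. If $f : \mathcal{S} \rightarrow \mathbb{R}$ is $1$-Lipschitz and $\xi, \xi'$ agree off $x$, then
\begin{equation}\label{test}
k_x(V) \, \rho(\xi_x,\xi'_x) \geq \bigg| \sum_{y \in V} \Big( \int f(\sigma_y) \, d\gamma_V^\xi - \int f(\sigma_y) \, d\gamma_V^{\xi'} \Big) \bigg|.
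\end{equation}

Both of our models are given by $\beta H$, for a Hamiltonian
\begin{equation}\label{ham}
H(\sigma) = \sum_{x \sim y} g(\sigma_x,\sigma_y) + \sum_x v(\sigma_x),
\end{equation}
in which the first sum is over unordered pairs.

\begin{definition}
The \textbf{XY model} with field $h > 0$ has $\mathcal{S} = \mathbb{R}/2\pi\Z$, $g(a,b) = 1 - \cos(a-b)$, and $v(a) = h(1 - \cos a)$. Here $x \sim y$ means that $x$ and $y$ are nearest neighbors, so $R = 1$, and $\rho$ is arc length. We denote its spins by $\theta_x \in (-\pi,\pi]$.
\end{definition}

\begin{definition}
The \textbf{four-state model} of range $R$ has $\mathcal{S} = \Z/4\Z = \{-1,0,1,2\}$ and $v(a) = |a|$. We put $g(a,b) = 2$ if $\{a,b\}$ is $\{0,2\}$ or $\{-1,1\}$, and $g(a,b) = 0$ otherwise. Here $x \sim y$ means that $0 < \|x-y\|_\infty \leq R$.
\end{definition}

In either model, we write $q$ for the number of sites $y$ with $y \sim 0$. The function $v$ is nonnegative and vanishes only at $0$, and
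\begin{equation}\label{dominated}
0 \leq g(a,b) \leq K\big(v(a) + v(b)\big),
\end{equation}
with $K = 2/h$ in the first model and $K = 1$ in the second.

\section{Some preliminaries}
\label{prelims}

We first record two classical results. Part (i) of the following is a consequence of the Loomis--Whitney inequality (\cite{LW}), and part (ii) follows from \cite{BL}.

\begin{theorem}\label{iso}
{\rm (i)} At least $2d|U|^{(d-1)/d}$ edges join a finite set $U \subset \Z^d$ to its complement.

\noindent
{\rm (ii)} If $Q$ is a cube and $U \subset Q$ has $|U| \leq |Q|/2$, then at least $|U|^{(d-1)/d}$ edges join $U$ to $Q \setminus U$.
\end{theorem}

The second is the random-cluster representation of the Ising model. (\cite{ES}; see also Chapters 1 and 3 of \cite{G}.)

\begin{theorem}\label{FK}
On a finite graph with couplings $J_e \geq 0$, give each assignment of signs to the vertices the weight $\prod e^{-2J_e}$, where the product is over edges whose endpoints have different signs. Consider also the percolation in which each edge $e$ is independently closed with probability $e^{-2J_e}$, and let $\kappa$ be its number of open clusters. Then the sum of the weights is the expectation of $2^\kappa$. The normalized law of the signs is obtained by sampling from the percolation measure reweighted by $2^\kappa$, called the FK measure, and giving the clusters independent uniform signs. Under the FK measure, the probability that $e$ is closed, given all other edges, is at most $2e^{-2J_e}$.
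\end{theorem}

We next show that if part of the boundary of a set is deleted, then the remaining pieces are still large enough to account for its volume. For $\Bad \subseteq \Z^d$ and $y \in \Z^d$, let $b(y)$ be the total number of sites in those $*$-components of $\Bad$ which meet $B_1(y)$, and put $w(y) = b(y)^d$. The proof uses cochains modulo $2$, in the spirit of Tim\'ar's treatment of boundary connectivity. (\cite{T})

\begin{lemma}\label{wall}
Let $d \geq 3$. For any finite $W \subset \Z^d$, any $\Bad \subseteq \Z^d$, and any $0 < \epsilon \leq 1$,
\[
|W| \leq \epsilon \sum_G |G|^2 + \frac{1}{\epsilon} \sum_{y \in I(W)} \big(1 + w(y)\big)^3,
\]
where $G$ ranges over the $*$-components of $I(W) \setminus \Bad$.
\end{lemma}

\pf Replacing $\Bad$ by $\Bad \cap I(W)$ can only decrease $w$, so we assume that $\Bad \subseteq I(W)$. We use $D$ to denote a $*$-component of $\Bad$, and $Q_D$ for the smallest rectangular box containing it. Then $|Q_D| \leq |D|^d$.

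We work with finitely supported cochains modulo $2$ on the cubical complex with vertex set $\Z^d$, and write $\delta$ for the coboundary. A cell meets a set if one of its vertices is in that set. For a box $Q$, the cochains supported on cells which meet $Q$ form a complex, and this complex is a tensor product of $d$ one-dimensional ones. Each factor is an injective map from the functions on $n$ consecutive vertices to the functions on the $n+1$ edges meeting them, and so has cohomology only in degree $1$. By the K\"unneth formula, the product has cohomology only in degree $d$. Since $d \geq 3$, it is exact in degrees $1$ and $2$.

The cochain $\delta 1_W$ is the set of edges with exactly one endpoint in $W$. Sorting these edges according to the component containing that endpoint, we write
\[
\delta 1_W = \sum_G a_G + \sum_D a_D.
\]
Distinct vertices of a cell are $*$-adjacent, so each cell meets at most one $G$ and at most one $D$. On the edges of a square which meets no $D$, $a_G$ therefore agrees with either $0$ or $\delta 1_W$, and $\delta a_G$ vanishes on that square. This means that $\delta a_G = \sum_D b_{G,D}$, where $b_{G,D}$ is the restriction of $\delta a_G$ to the squares meeting $D$. On the faces of any $3$-cell, $b_{G,D}$ agrees with either $0$ or $\delta a_G$, and so $\delta b_{G,D} = 0$. By exactness in degree $2$, $b_{G,D} = \delta c_{G,D}$ for some $c_{G,D}$ supported on edges meeting $Q_D$. Unless $G$ and $D$ contain $*$-adjacent sites, $b_{G,D} = 0$, and we take $c_{G,D} = 0$.

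Restricting the identity $\delta\delta 1_W = 0$ to the squares meeting $D$ gives $\delta a_D = \sum_G b_{G,D}$. Both $a_G + \sum_D c_{G,D}$ and $a_D + \sum_G c_{G,D}$ are thus closed. By exactness in degree $1$, they are equal to $\delta 1_{W_G}$ and $\delta 1_{W_D}$, for a finite set $W_G$ and a set $W_D \subseteq Q_D$. All of these cochains together sum to $\delta 1_W$. It follows that $1_W = \sum_G 1_{W_G} + \sum_D 1_{W_D}$ modulo $2$, and so
\[
|W| \leq \sum_G |W_G| + \sum_D |W_D|.
\]

For any $y \in D$, $|W_D| \leq |D|^d \leq w(y)$. The cochain $\delta 1_{W_G}$ contains at most $2d|G|$ edges from $a_G$ and at most $2d|D|^d$ edges from each $D$ which is $*$-adjacent to $G$, and hence at most $2d \sum_{y \in G} (1 + w(y))$ edges in all. By Theorem~\ref{iso}(i), the bound $\frac{d}{d-1} \leq \frac{3}{2}$, and H\"older's inequality,
\begin{align*}
|W_G| \leq \Big( \sum_{y \in G} \big(1 + w(y)\big) \Big)^{3/2} & \leq \sum_{y \in G} |G|^{1/2} \big(1 + w(y)\big)^{3/2}\\
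& \leq \sum_{y \in G} \Big( \epsilon |G| + \frac{1}{\epsilon}\big(1 + w(y)\big)^3 \Big).
\end{align*}
Summing over $G$ and $D$ gives the lemma.
\done

In our applications $\Bad$ will be random. We call it \textbf{$\eta$-sparse} if $\PP(A \subseteq \Bad) \leq \eta^{|A|}$ for every finite $A$.

\begin{lemma}\label{sparse}
If $\Bad$ is $\eta$-sparse, then $\E\big[(1 + w(y))^3 \, 1_{w(y) > 0}\big]$ is bounded by a function of $d$ and $\eta$ which tends to $0$ with $\eta$.
\end{lemma}

\pf If $b(y) \geq n \geq 1$, then some $*$-connected set of at most $n+1$ sites contains $y$ and has $n$ sites in $\Bad$. There are at most $C^n$ choices for this set and these sites, so $\PP(b(y) \geq n) \leq (C\eta)^n$.
\done

We now turn to the tools for proving stable mixing. For finite spin spaces, uniqueness at low temperature is part of Pirogov--Sinai theory. (See \cite{LM}.) We give a direct argument which also covers the circle. It rests on a space-time coupling criterion of a familiar type. (Compare \cite{MS}.)

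A \textbf{layer} for $\Phi$ is a family of disjoint cubes of bounded diameter such that no $A$ with $\Phi_A \neq 0$ meets two of them. To apply the layer to a configuration, we independently resample each of its cubes $Q$ from $\gamma_Q^\xi$, where $\xi$ is the current configuration outside $Q$. A \textbf{protocol} is a finite sequence of layers. Its \textbf{reach} $T$ is the sum, over the layers, of $R$ plus the largest diameter of a cube. A \textbf{coupling rule} specifies, for each cube $Q$ of each layer and each pair $\xi,\xi'$, a coupling of $\gamma_Q^\xi$ and $\gamma_Q^{\xi'}$. This coupling must depend measurably on the values of $\xi$ and $\xi'$ within distance $R$ of $Q$, must depend on no other values, and must be diagonal when those values agree. A coupling rule lets us run the protocol on two configurations together. The outcome at $y$ then depends only on the initial spins and the updates within $B_T(y)$.

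\begin{lemma}\label{criterion}
Suppose that $\Phi$ has a protocol of reach $T$ and a coupling rule such that, for all initial pairs and all $y$, the final configurations disagree at $y$ with probability at most $\frac{1}{2|B_T|}$. Then $\Phi$ is stably mixing.
\end{lemma}

\pf A final disagreement at $y$ requires an initial disagreement in $B_T(y)$. Given the initial pair, its probability is therefore at most $\frac{1}{2|B_T|}$ times the number of initial disagreements in $B_T(y)$. By induction, after $n$ repetitions of the protocol each site disagrees with probability at most $2^{-n}$.

Now start from samples of $\gamma_\Lambda^\xi$ and $\gamma_\Lambda^{\xi'}$, and skip all cubes not contained in $\Lambda$. Both laws are preserved. The bound $2^{-j}$ applies to the last $j$ repetitions at every $y$ with $\mathrm{dist}(y,\Lambda^c) > jT$, since the skipped cubes have no effect there. Taking many repetitions and summing over $y \in \Delta$ shows that $\Phi$ is exponentially weak mixing.

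It remains to verify the hypothesis for $\Phi + \Psi$, where $\Psi$ has range $r \geq R$ and small norm. Split each layer into finitely many layers whose cubes are more than $r$ apart. This does not alter the coupled process for $\Phi$, and $n$ repetitions of the split protocol form a protocol for $\Phi + \Psi$ of reach $nT'$, where $T'$ is independent of $n$. Fix $n$ with $2^{-n}|B_{nT'}| \leq \frac{1}{4}$.

For any $s > 0$, if $\Psi$ is small enough then every perturbed law on one of our cubes is at least $1-s$ times the unperturbed one. When $\xi$ and $\xi'$ agree within distance $r$ of the cube, we couple the perturbed laws diagonally. Otherwise, we use $1-s$ times the original coupling, and couple the two remainders independently. Either way, the new coupling is within total variation distance $s$ of the original. Only boundedly many updates affect a given site, so for small $s$ its probability of disagreement is at most $2 \cdot 2^{-n} \leq \frac{1}{2|B_{nT'}|}$.
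\done

\begin{lemma}\label{clean}
In either of our models, for every $\epsilon > 0$ there are a protocol and constants $c,C$, all independent of $\beta$, such that for every initial configuration and every $y$, the final configuration satisfies $\PP(v(\sigma_y) > \epsilon) \leq Ce^{-c\beta}$.
\end{lemma}

\pf Call the update of a cube $Q$ \textbf{$s$-accurate} if the resulting energy is within $s$ of the minimum for its boundary condition. We claim that for every $s' > 0$ there are $r$ and $s \in (0,s']$, independent of $Q$, with the following property: if the update is $s$-accurate, $y \in Q$, and $v(\sigma_x) \leq s$ for all $x \in B_r(y) \setminus Q$, then $v(\sigma_y) \leq s'$.

To prove this, take $r = mR$ and let $n(t)$ be the sum of $v(\sigma_x)$ over $Q \cap B_t(y)$. For $t \leq r - R$, we compare $\sigma$ with the configuration obtained by setting all spins in $Q \cap B_t(y)$ to $0$. By (\ref{dominated}),
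\[
n(t) \leq s + Kq\big(n(t+R) - n(t) + s|B_r|\big).
\]
With $\lambda = \frac{Kq}{1+Kq}$, this implies $n(t) \leq \lambda n(t+R) + 2s|B_r|$. Iterating,
\[
v(\sigma_y) = n(0) \leq \lambda^m |B_r| \max v + 2ms|B_r|.
\]
The claim follows by choosing $m$ large and then $s$ small.

Put $s_{d+1} = \epsilon$, and for $j = d,\ldots,0$ obtain $s_j$ by applying the claim to $s' = s_{j+1}$. Let $r$ be the largest radius that occurs, and let $m' = (d+1)r + R$. For $0 \leq j \leq d$, define $\Gamma_j$ to be the set of sites with at least one coordinate in $jm' + \{0,\ldots,R-1\} + (d+1)m'\Z$. The complement of $\Gamma_j$ is a union of cubes which are more than $R$ apart. These cubes make up layer $j$, and we apply the layers in increasing order.

By uniform continuity, the configurations of a cube with energy within $s_0/2$ of the minimum have uniform measure at least $c$, whatever the boundary condition. Each update thus fails to be $s_0$-accurate with probability at most $Ce^{-\beta s_0/2}$. Suppose that all updates of cubes meeting $B_{(d+1)r}(y)$ are $s_0$-accurate, and that $v(\sigma_y) > \epsilon$ at the end. Starting from $y_{d+1} = y$, we can then find sites $y_j \in \Gamma_j \cap B_r(y_{j+1})$ with $v(\sigma_{y_j}) > s_j$ just before layer $j$ is applied. Indeed, if $y_{j+1} \in \Gamma_j$ we take $y_j = y_{j+1}$, and otherwise we use the claim. Two of the $d+1$ sites $y_0,\ldots,y_d$ belong to their respective sets $\Gamma_j$ by virtue of the same coordinate. They are then more than $m' - R = (d+1)r$ apart, which is a contradiction.
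\done

\section{Main body}
\label{main}

This section concerns the XY model. We begin with the mixing statement, which does not require the field to be weak.

\begin{proposition}\label{XYmix}
For every $h > 0$, the XY model is stably mixing for all sufficiently large $\beta$.
\end{proposition}

\pf Given its neighbors, $\theta_x$ has density proportional to $e^{\beta a \cos(\theta_x - \phi)}$, where $ae^{i\phi} = h + \sum_{y \sim x} e^{i\theta_y}$. If $s$ is small and all $|\theta_y| \leq s$, then
\begin{equation}\label{taylor}
\phi = \frac{1}{2d+h} \sum_{y \sim x} \theta_y + O(s^3) \quad \textrm{and} \quad a = 2d + h + O(s^2).
\end{equation}
Fix $\lambda \in (\frac{2d}{2d+h},1)$, and fix $s_* > 0$ so that $|\phi| \leq \lambda s$ and $a \geq 1$ whenever $s \leq s_*$. For such $s$, we have $|\theta_x - \phi| \leq \beta^{-2/5}$ except with probability $Ce^{-c\beta^{1/5}}$.

A \textbf{sweep} consists of the layer of all even sites followed by the layer of all odd sites. Let $m = \lceil (\log \beta)^2 \rceil$. Our protocol is the one from Lemma~\ref{clean} for $\epsilon = v(s_*/2)$, followed by $2m+1$ sweeps. Its reach is $O(m)$, and $O(m^{d+1})$ updates can affect a given site. The estimates below refer only to the spins and updates which can affect that site. We always use the diagonal coupling when it is required, and we use the product coupling when no other is specified.

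Apart from an event whose probability decays faster than any power of $\beta$, after $j$ sweeps the angles in both configurations are bounded in absolute value by $\lambda^j s_*/2 + \beta^{-2/5}/(1-\lambda)$. From sweep $m$ onwards they are therefore $O(\beta^{-2/5})$. For neighboring angles of this size, (\ref{taylor}) and the Taylor expansion of the cosine show that the law of $\theta_x$ is within total variation distance $O(\beta^{-1/2})$ of the Gaussian law with mean $\frac{1}{2d+h} \sum_{y \sim x} \theta_y$ and variance $\frac{1}{\beta(2d+h)}$.

In sweeps $m+1,\ldots,2m$, we couple the two Gaussians by translation, and couple each true law optimally with its Gaussian. Unless one of these optimal couplings fails, each sweep multiplies the largest difference between the two configurations by at most $\frac{2d}{2d+h}$. After sweep $2m$, the differences are then at most $\beta^{-2}$. In the last sweep, the two laws at each site are consequently within total variation distance $O(\beta^{-1})$, and we couple them optimally. The probability of a final disagreement at the given site is $O(m^{d+1}\beta^{-1/2})$, and Lemma~\ref{criterion} applies for large $\beta$.
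\done

For the rest of the section, $V$ is finite and nonempty, $h \leq 1 \leq \beta$, and all boundary spins equal $\pi$. We write $\E$ for expectation under $\gamma_V^\pi$, and define
\[
M = \sum_{y \in V} \sin \theta_y \quad \textrm{and} \quad N = \{y \in V \ : \ \cos \theta_y > 0\}.
\]

We separate each angle into its absolute value $u_y = |\theta_y| \in [0,\pi]$ and its sign, as in \cite{Wo} and \cite{Ch}. Thus $u = \pi$ off $V$ and $N = \{u < \pi/2\}$. Put $t_y = \sin u_y$. Then $\cos(\theta_x - \theta_y)$ equals $\cos(u_x - u_y)$ when the signs agree, and $\cos(u_x - u_y) - 2t_xt_y$ when they do not. Given $u$, the signs in $V$ are therefore distributed as in Theorem~\ref{FK}, with $J_{xy} = \beta t_x t_y$. The boundary does not affect them, because $t = 0$ there. We add the corresponding FK configuration to our probability space, and obtain
\begin{equation}\label{clusters}
\E M^2 = \E X, \quad \textrm{where} \quad X = \sum_{\textrm{FK clusters } \mathcal{K}} \Big( \sum_{y \in \mathcal{K}} t_y \Big)^2 \geq \sum_{y \in V} t_y^2.
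\end{equation}
The density of a single angle given its neighbors is at most $C\sqrt{\beta}$, so $t_y \geq c/\sqrt{\beta}$ with probability at least $\frac{1}{2}$. Hence
\begin{equation}\label{floor}
\E X \geq c|V|/\beta.
\end{equation}

\begin{lemma}\label{ward}
$k(V) \geq |V| + (\beta h - 1)\E X - 2\E|N|$.
\end{lemma}

\pf Let $F(s)$ be the mean of $M$ when all boundary spins equal $\pi + s$. Applying (\ref{test}) with $f = \sin$ to each partial derivative gives $k(V) \geq |F'(0)|$. By rotating all spins through the angle $-s$, we see that $F(s)$ is also the mean of $\sum_{y \in V} \sin(\theta_y + s)$ with boundary condition $\pi$, when $v(\theta_y)$ is replaced by $v(\theta_y + s)$ in (\ref{ham}). Since $\E M = 0$ by symmetry,
\[
-F'(0) = \beta h \, \E M^2 - \sum_{y \in V} \E \cos \theta_y = |V| + \beta h \, \E X - \sum_{y \in V} \E(1 + \cos \theta_y).
\]
Finally, $1 + \cos \theta_y$ is at most $2$ for $y \in N$ and at most $t_y^2$ for $y \notin N$, and we use (\ref{clusters}).
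\done

Our task is now to bound $\E|N|$ by a multiple of $\E X$. The danger is that $u$ could jump directly from near $0$ to near $\pi$, leaving no wall. Such a jump may well occur around an isolated hole of $V$. The next lemma shows that it is unstable unless $N$ occupies nearly all of the surrounding region. The cutoff argument in its proof is the standard one from the theory of stable minimal surfaces.

Define the formal sum $\mathcal{E}(u) = \sum_{x \sim y} (1 - \cos(u_x - u_y))$. For a positive integer $L$, we say that $u$ is \textbf{$L$-minimal at $x$} if no change of $u$ on $V \cap B_L(x)$, with values in $[0,\pi]$, lowers $\mathcal{E}$ by more than $1/L$. Let $\alpha = \frac{d(d-2)}{d-1}$, and note that $\alpha < d-1$.

\begin{lemma}\label{unstable}
There are $C_1$ and $r_0$, depending only on $d$, such that for every integer $r \geq r_0$ there is $L$ for which the following holds. For any $V$ and any $u : \Z^d \rightarrow [0,\pi]$ equal to $\pi$ off $V$, if $x \in N$, $t_x < 1/L$, and $u$ is $L$-minimal at $x$, then $|B_r(x) \setminus N| \leq C_1 r^\alpha$.
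\end{lemma}

\pf We first treat a limiting case. Suppose that $V \subseteq \Z^d$ is possibly infinite, that $u = \pi$ off $V$, that $u_0 = 0$, and that no change on a finite subset of $V$ lowers $\mathcal{E}$. Let $\Omega \subseteq V$ be the component of the origin in $\{u = 0\}$.

For $x \in \Omega$, raising $u_x$ to $s$ changes $\mathcal{E}$ by $-s\sum_{y \sim x} \sin u_y + O(s^2)$. Each of these sines must therefore vanish, and so $u = \pi$ at all neighbors of $\Omega$ which lie outside $\Omega$. Next, replace $u$ on $\Omega$ by $s\psi$, where $\psi \geq 0$ has finite support. The coefficient of $s^2$ in the change of $\mathcal{E}$ must be nonnegative, which says that
\[
\sum_{x \in \Omega} \ \sum_{y \sim x, \ y \notin \Omega} \psi_x^2 \leq \sum_{x \sim y, \ x,y \in \Omega} (\psi_x - \psi_y)^2.
\]
Write $n(r) = |\Omega \cap B_r|$, and take $\psi_x = \min\big(1, \max(0, 2 - \|x\|_\infty/r)\big)$. We find that at most $d r^{-2} n(2r)$ edges join $B_r \cap \Omega$ to $B_r \setminus \Omega$. By Theorem~\ref{iso}(ii),
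\begin{equation}\label{smaller}
\min\big(n(r), |B_r| - n(r)\big)^{(d-1)/d} \leq d r^{-2} n(2r).
\end{equation}
In particular, this minimum is at most $C_1 r^\alpha$ for a suitable $C_1$.

We claim that $n(r) > |B_r|/2$ for all $r \geq r_0$, if $r_0$ is large enough. Suppose that this fails for some such $r$. Then $|B_{2r}| - n(2r) \geq |B_r|/2 > C_1(2r)^\alpha$, so it also fails for $2r$. Moreover, (\ref{smaller}) gives
\[
n(r) \leq (2r+1) \, n(r)^{(d-1)/d} \leq 3d r^{-1} n(2r) \leq 4^{-d} n(2r).
\]
By induction, $n(2^j r) \geq 4^{dj}$ for every $j$, which is incompatible with $n(2^j r) \leq |B_{2^j r}|$. This proves the claim, and so $|B_r \setminus \Omega| \leq C_1 r^\alpha$ for $r \geq r_0$.

Now suppose that for some $r \geq r_0$ there is a counterexample to the lemma for every $L$. We may assume that $x = 0$ in each. Along a subsequence, the sets $V$ and the functions $u$ converge pointwise, and the limit is of the kind just considered. Far enough along the subsequence, $N$ contains $B_r \cap \Omega$. Then $|B_r \setminus N| \leq C_1 r^\alpha$, a contradiction.
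\done

Given $L$, we call a site $x$ \textbf{exceptional} if either $u$ is not $L$-minimal at $x$, or $x$ belongs to a closed edge $\{x,y\}$ of the FK configuration with $t_x, t_y \geq 1/L$.

\begin{lemma}\label{rare}
If $h \leq \frac{1}{8L|B_L|}$, then the set of exceptional sites is $\eta$-sparse, where $\eta$ depends only on $d$, $L$, and $\beta$, and tends to $0$ as $\beta \rightarrow \infty$.
\end{lemma}

\pf The density of $u$ is proportional to
\[
\exp\Big( -\beta \mathcal{E}(u) + \beta h \sum_{y \in V} \cos u_y \Big) Z(u),
\]
where $Z(u)$ is the sum of the weights of the signs. Condition on $u$ outside $B_L(x)$. The remaining values affect at most $2d|B_L|$ couplings, and changing the state of one edge changes the number of clusters by at most one. By Theorem~\ref{FK}, $Z(u)$ therefore varies by a factor of at most $2^{2d|B_L|}$. The field term varies by at most $2\beta h|B_L| \leq \frac{\beta}{4L}$. Since $\mathcal{E}$ is Lipschitz, the set on which it is within $\frac{1}{2L}$ of its conditional minimum has uniform measure at least $c$. The conditional probability that $u$ is not $L$-minimal at $x$ is thus at most $Ce^{-\beta/(4L)}$. This event depends only on $u$ in $B_{L+1}(x)$, so the bounds multiply over sites which are more than $2L+1$ apart.

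Given $u$ and all other edges, an edge with $t \geq 1/L$ at both ends is closed with probability at most $2e^{-2\beta/L^2}$. For the second kind of exception, we therefore have the bound $4de^{-2\beta/L^2}$, and these bounds also multiply over such sites. Any finite $A$ contains at least $|A|/|B_{2L+1}|$ sites which are more than $2L+1$ apart. If all of them are exceptional, then at least half are of the same kind, and a union bound over that half completes the proof.
\done

We now apply Lemma~\ref{wall} on a coarser lattice. The linking of large components in neighboring blocks is modeled on \cite{P}.

\begin{proposition}\label{volume}
For $d \geq 3$ there are $h_0 \in (0,1]$ and $C_2$, depending only on $d$, such that for $0 < h \leq h_0$,
\[
\E|N| \leq C_2 \, \E X + o(1)|V|
\]
as $\beta \rightarrow \infty$, uniformly in $V$.
\end{proposition}

\pf Let $\ell$ be a large integer depending only on $d$. Take $L$ from Lemma~\ref{unstable} for $r = 4\ell$, and put $h_0 = \frac{1}{8L|B_L|}$. Call $x \in \Z^d$ \textbf{deep} if $|B_{4\ell}(x) \setminus N| \leq C_1(4\ell)^\alpha$. By Lemma~\ref{unstable},
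\begin{equation}\label{three}
\textrm{every } x \in N \textrm{ is deep, is exceptional, or has } t_x \geq 1/L.
\end{equation}

For $z \in \Z^d$, let $Q_z = \ell z + \{0,\ldots,\ell-1\}^d$, and let $P_z$ be the union of the $Q_{z'}$ with $z' \in B_1(z)$. Define $W$ to be the set of $z$ such that $Q_{z'}$ contains a deep site for some $z' \in B_2(z)$, and define $\Bad$ to be the set of $z$ such that $P_z$ contains an exceptional site. For large $\ell$, every deep site is within $4\ell$ of $V$, so $W$ lies in a deterministic set of size at most $C|V|$. Any finite set $A$ of indices has a subset of size at least $3^{-d}|A|$ on which the cubes $P_z$ are disjoint. By Lemma~\ref{rare} and a union bound over one site from each of these cubes, $\Bad$ is $o(1)$-sparse.

Consider any $z \in I(W)$. Since $z \in W$, we have $P_z \subseteq B_{4\ell}(x)$ for a deep site $x$, and so $|P_z \setminus N| \leq C_1(4\ell)^\alpha$. At most $C\ell^\alpha$ edges of $P_z$ leave $N$. By Theorem~\ref{iso}(ii), those components of $N \cap P_z$ which fill at most half of $P_z$ have total size at most $(C\ell^\alpha)^{d/(d-1)}$. Here $C$ depends only on $d$, and $\alpha < d-1$. We can therefore fix $\ell$ so large that some component $N_z$ of $N \cap P_z$ omits fewer than $\ell^d/2$ sites of $P_z$. In particular, $N_z$ meets $Q_z$. If $z,z' \in I(W)$ are $*$-adjacent, then $N_z$ and $N_{z'}$ each contain more than half of $Q_z$, and so they intersect.

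On the other hand, $z$ has a nearest neighbor outside $W$, and so $P_z$ contains no deep site. If also $z \notin \Bad$, then (\ref{three}) shows that $t \geq 1/L$ on $N_z$, and all edges within $N_z$ are open. Consequently, for each $*$-component $G$ of $I(W) \setminus \Bad$, the sets $N_z \cap Q_z$ with $z \in G$ lie in one FK cluster. These sets are disjoint for distinct $z$, and each contributes at least $1/L$ to the sum of $t$. It follows that
\[
\sum_G |G|^2 \leq L^2 X.
\]

Every $z \in I(W)$ with $w(z) = 0$ belongs to some $G$. Lemma~\ref{wall} with $\epsilon = 1$ then gives
\[
|W| \leq 2L^2 X + \sum_{z \in W} \big(1 + w(z)\big)^3 \, 1_{w(z) > 0},
\]
and by Lemma~\ref{sparse} the last sum has expectation $o(1)|V|$. There are at most $\ell^d|W|$ deep sites. By (\ref{clusters}), at most $L^2 X$ sites have $t \geq 1/L$, and by Lemma~\ref{rare}, the expected number of exceptional sites in $V$ is $o(1)|V|$. The proposition now follows from (\ref{three}).
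\done

\noindent
\textit{Proof of Theorem~\ref{mainresult}.} Fix $0 < h \leq h_0$. Stable mixing for large $\beta$ is Proposition~\ref{XYmix}. By Lemma~\ref{ward} and Proposition~\ref{volume},
\[
k(V) - |V| \geq (\beta h - 1 - 2C_2)\E X - o(1)|V|.
\]
For large $\beta$, the coefficient of $\E X$ is at least $\beta h/2$. By (\ref{floor}), the right-hand side is then at least $(ch - o(1))|V|$. None of these estimates depend on $V$, so for sufficiently large $\beta$ we have $k(V) > |V|$ for every $V$.
\done

\section{A finite state counterexample}
\label{counterexample}

Computer searches for a suitable $V$ involve finite spin spaces, and one is also free to search for a suitable metric. Our second example rules out both searches at once.

\begin{theorem}\label{finite}
For every $d \geq 3$ and $A \geq 1$, there is $R$ such that for all sufficiently large $\beta$, the four-state model of range $R$ is stably mixing and satisfies $k(V) \geq A|V|$ for every finite $V$ and every metric $\rho$ on $\Z/4\Z$.
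\end{theorem}

\pf Run the protocol from Lemma~\ref{clean} for $\epsilon = \frac{1}{2}$, with any coupling rule. At a given site, both configurations end with the spin $0$, except with probability $2Ce^{-c\beta}$. The reach does not depend on $\beta$, so Lemma~\ref{criterion} gives stable mixing for every $R$ and all large $\beta$.

We now fix $R \geq 2$ and $V$, and bound the influences from below. For $x \notin V$, let $\xi^\pm$ be the boundary conditions equal to $\pm 1$ at $x$ and to $2$ elsewhere. The map $\sigma \mapsto -\sigma$ exchanges the two resulting measures. Using (\ref{test}) with $f(a) = \rho(a,-1)$ and cancelling $\rho(1,-1)$, we get
\[
k_x(V) \geq \sum_{y \in V} \Big( \gamma_V^{\xi^+}(\sigma_y = 1) - \gamma_V^{\xi^+}(\sigma_y = -1) \Big).
\]
The metric plays no further role. Given the values $|\sigma_y|$, let $U$ consist of $x$ and the sites $y \in V$ with $|\sigma_y| = 1$. The signs on $U$ are distributed as in Theorem~\ref{FK}, with $J_{yy'} = \beta$ for $y \sim y'$, conditioned on the sign at $x$ being positive. The last sum is therefore the expected number of sites of $V$ in the FK cluster of $x$.

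Let $W$ be the union of $V$ with the set of sites all of whose nearest neighbors lie in $V$, and write $I = I(W)$. Then $I \subseteq V$, and every site outside $W$ has a nearest neighbor outside $V$. Let $F \supseteq I$ be the set of sites of $V$ within distance $R-1$ of $W^c$. Each $y \in F$ interacts with at least two sites outside $V$, and so with at least one boundary spin equal to $2$, wherever $x$ may be.

The probability of a given configuration $|\sigma|$ is proportional to $e^{-\beta H'}Z(U)$. Here $H'$ is $\sum_{y \in V} |\sigma_y|$ plus twice the number of interacting pairs with values $0$ and $2$, and $Z(U)$ is the sum of the weights of the signs. For $y \in F$, changing $|\sigma_y|$ from $0$ or $2$ to $1$ lowers $H'$ by at least $1$. By Theorem~\ref{FK}, it changes $Z(U)$ by a factor of at most $2^q$. Given all other values of $|\sigma|$, we thus have $y \in U$ except with probability $2^{q+1}e^{-\beta}$.

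Consider the percolation on $\Z^d$ in which each site fails with probability $2^{q+1}e^{-\beta}$ and each pair $y \sim y'$ fails with probability $2e^{-2\beta}$, all independently. Let $\Bad$ be the set of sites which fail or belong to a failed pair. Membership in $\Bad$ is independent for sites no two of which interact, so $\Bad$ is $o(1)$-sparse as $\beta \rightarrow \infty$. For each $x$, we can couple this percolation with our model by revealing first $|\sigma|$ on $F$, then the rest of $|\sigma|$, and then the FK edges, one variable at a time. In this coupling, $F \setminus \Bad \subseteq U$, and every pair $y \sim y'$ in $U$ which has not failed is open. Hence
\begin{equation}\label{paths}
k_x(V) \geq \E \big|\{y \in F \setminus \Bad \ : \ y \textrm{ is joined to } x \textrm{ by a $\sim$-path in } (F \setminus \Bad) \cup \{x\}\}\big|.
\end{equation}
We take $\beta$ so large that $\PP(y \in \Bad) \leq \frac{1}{2}$ and, by Lemma~\ref{sparse}, $\E(1 + w(y))^3 \leq 2$.

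We use (\ref{paths}) in two ways. For each $y \in I$, choose a nearest neighbor $x(y) \notin W$. If $y$ belongs to a $*$-component $G$ of $I \setminus \Bad$, then every site of $G$ is counted in (\ref{paths}) for $x = x(y)$. No site is chosen more than $2d$ times, and so
\begin{equation}\label{long}
\E \sum_G |G|^2 \leq 2d \, k(V).
\end{equation}

Secondly, each pair $(x',y') \in V^c \times F$ with $x' \sim y'$ contributes at least $\frac{1}{2}$ to the sum of the right-hand sides of (\ref{paths}). Any $y \in I$ and $z \in B_{R-1}(x(y))$ give such a pair, namely $(x(y),z)$ if $z \in V$ and $(z,y)$ if $z \notin V$. No pair arises more than $2d+1$ times, and so
\begin{equation}\label{short}
(2R-1)^d |I| \leq (4d+2) \, k(V).
\end{equation}

Taking expectations in Lemma~\ref{wall} and inserting (\ref{long}) and (\ref{short}),
\[
|V| \leq |W| \leq \Big( 2d\epsilon + \frac{8d+4}{\epsilon(2R-1)^d} \Big) k(V).
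\]
We put $\epsilon = \frac{1}{4dA}$, and choose $R$, in terms of $d$ and $A$ only, so that the second term in parentheses is at most $\frac{1}{2A}$. Then $k(V) \geq A|V|$.
\done

Since the bound holds for each shape separately, nothing is gained by averaging the criterion over several shapes. Also, up to translation, the proof uses only one pair of configurations, those equal to $\pm 1$ at a single site and to $2$ elsewhere. The criterion therefore still fails if the supremum over such pairs is taken after summing over the translates of $V$, as one may do in path coupling.

\section{Questions}
\label{questions}

Both of our examples use the symmetry $\sigma \mapsto -\sigma$ to keep the two kinds of wall in exact balance. Uniqueness survives small perturbations which break this symmetry, but our lower bounds on $k(V)$ do not apply to them.

\begin{question}
For $d \geq 3$, is there a nonempty open set of exponentially weak mixing interactions on which $C_V$ fails for every $V$?
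\end{question}

One could try to restore the balance by adjusting the boundary condition. The obstacle is that this must be done along walls of arbitrary shape.

\begin{question}
Does the nearest neighbor Ising ferromagnet on $\Z^3$ satisfy some $C_V$ at every temperature and every nonzero field?
\end{question}

Here the wall has no internal sign, and a failure would presumably come from a transition in its distance from the boundary. Finally, for spins on a sphere of dimension at least two, the wall carries a continuous order parameter, and the percolation argument above does not apply.

\begin{question}
Does Theorem~\ref{mainresult} hold for the classical Heisenberg model?
\end{question}

\end{document}
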